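\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\head}[1]{\vskip 0.4cm\noindent{\bf #1}}
\begin{document}
\title{Commuting vector fields at the zeros of a Nambu tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hietarinta showed that a Nambu bracket of order $n$ is, up to a factor, a
determinant formed with $n$ commuting vector fields, wherever its tensor
$\eta$ does not vanish. We determine what happens at the zeros of a
holomorphic Nambu tensor, in any dimension $N$ and with no nondegeneracy
assumption. We say that $\eta$ has a realization at a point if a
substitution, not necessarily invertible, turns the bracket there into
$\det(\partial f_\beta/\partial t_\alpha)$. The main theorem is a
dichotomy. Either a zero is a limit of zeros at which realizations exist,
or near it the bracket is a Jacobian with $N-n$ frozen functions whose
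level sets have terminal singularities, and the two cases exclude each
other. The frozen functions come from a new singular Frobenius theorem:
$\eta$ has a pole along every divisor over its zero set iff it is locally
a Jacobian whose level sets have canonical singularities. The proofs
are based on moving holomorphic discs along the leaves.
\end{abstract}

\section{Introduction}
A Poisson bracket has canonical coordinates only where its rank is
locally constant. At every point, however, it is obtained from a
canonical bracket by a substitution of variables, a symplectic
realization \cite{W}. We study the corresponding question for the
brackets introduced by Nambu \cite{N}, whose canonical form is
\[
\{f_1,\dots,f_n\}=\frac{\partial(f_1,\dots,f_n)}{\partial(t_1,\dots,t_n)}.
\]

Following Takhtajan \cite{LT}, an $n$-vector field $\eta$ in dimension $N$
is a Nambu tensor if $\{f_1,\dots,f_n\}=\eta(df_1,\dots,df_n)$ satisfies
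the Fundamental Identity (FI), which says that each
$\{h_1,\dots,h_{n-1},\cdot\,\}$ is a derivation of the bracket. For
$n\ge3$ the algebraic part of the FI makes $\eta$ pointwise decomposable
\cite{Gau}. Put $q=N-n$, split the coordinates into $x=(x_1,\dots,x_n)$
and $y=(y_1,\dots,y_q)$, and let $\rho=\{x_1,\dots,x_n\}$. Where
$\rho\ne0$ a decomposable tensor has the standard form
\begin{equation}
\eta=\rho\,\bar D^1\wedge\dots\wedge\bar D^n,\qquad
\bar D^\alpha=\partial_{x_\alpha}+\sum_{k=1}^q\bar v^\alpha_k\,\partial_{y_k},
\label{E:std}
\end{equation}
and Hietarinta \cite{H} proved that the FI holds iff the $\bar D^\alpha$
commute. In particular the FI survives multiplication of $\eta$ by a
function. Near a point where $\eta\ne0$ there are coordinates with
$\eta=\partial_{t_1}\wedge\dots\wedge\partial_{t_n}$ \cite{Gau,AG,Nak}. The
other $q$ coordinates are constants of motion for all Hamiltonians, and
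they label the leaves of a foliation.

None of this applies on the zero set $Z$ of $\eta$. Dufour and Zung
\cite{DZ} classified the linear Nambu tensors and proved linearization
theorems for zeros with nondegenerate linear part; see also
\cite{Zu,Ze}. For degenerate zeros the main tool is Malgrange's theorem
\cite{Ma}. Let $\theta$ be the $q$-form obtained by contracting $\eta$
with the volume form. If $\theta$ is a product of $q$ holomorphic
one-forms and $Z$ has codimension at least three, then $\eta$ is locally
a non-vanishing multiple of the tensor $\eta_F$ of a {\em Jacobian
bracket}
\begin{equation}
\{f_1,\dots,f_n\}_F=
\frac{\partial(f_1,\dots,f_n,F_1,\dots,F_q)}{\partial(x,y)}.
\label{E:jac}
\end{equation}
For $q\ge2$ pointwise decomposability does not provide such a
factorization of $\theta$; see \cite{CL} for the resulting difficulties.

Below we assume nothing about the linear part of $\eta$, the codimension
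of $Z$, or the factorization of $\theta$. Throughout, $\eta\not\equiv0$ is
a holomorphic Nambu tensor on a domain $M\subset\C^N$, with $2\le n<N$.
For $n=2$ this means a Poisson tensor of rank two.

\section{Commuting vector fields}
For a map $\phi(t,c)$, with $t\in\C^n$ and any number $m$ of parameters
$c$, write $\partial_t\phi=\partial_{t_1}\phi\wedge\dots\wedge
\partial_{t_n}\phi$. A {\em realization} of $\eta$ at $p$ is a holomorphic
germ $\phi:(\C^n\times\C^m,0)\to(M,p)$ of generic rank $N$ such that
$\partial_t\phi=\eta\circ\phi$. In terms of the bracket,
\begin{equation}
\{f_1,\dots,f_n\}\circ\phi=\epsilon_{\alpha_1\dots\alpha_n}\,
\partial_{t_{\alpha_1}}(f_1\circ\phi)\cdots
\partial_{t_{\alpha_n}}(f_n\circ\phi).
\label{E:real}
\end{equation}
This is Hietarinta's formula, with commuting vector fields that have no
poles and with no factor in front. By the rank condition
$f\mapsto f\circ\phi$ is injective, so nothing about the bracket is lost.
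Outside $Z$ the canonical coordinates give a realization.

Two notions from birational geometry are needed to state the results.
The leaves carry the volume form $\omega=dx_1\wedge\dots\wedge dx_n/\rho$,
dual to $\eta$. Suppose that $\eta=\eta_F$, and let $X$ be a level set of
$F$ in which $Z$ is nowhere dense. Then $X$ is a reduced complete
intersection of dimension $n$ with singular set $X\cap Z$. Take a
resolution $\mu:\tilde X\to X$, bijective outside $Z$, for which
$\mu^{-1}(Z)$ is a hypersurface. Such an $X$ is called {\em canonical} if
$\mu^*\omega$ is holomorphic, and {\em terminal} if in addition
$\mu^*\omega$ vanishes on $\mu^{-1}(Z)$. These are the usual notions
\cite{KM}, and they do not depend on $\mu$. A canonical $X$ is normal,
since otherwise $\omega$ would have a pole along the conductor.

Next let $\pi:M'\to M$ be a finite composition of open inclusions and
blow-ups along submanifolds. Then $\eta$ lifts to a meromorphic tensor on
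$M'$. An irreducible hypersurface $E\subset M'$ with $\pi(E)\subset Z$ is
a {\em divisor over $Z$}.

We can now state the main theorem.

\head{Theorem 1:} {\em At a zero $p$ of $\eta$ exactly one of the following
holds.
\begin{enumerate}
\item[(a)] Every neighbourhood of $p$ contains a zero at which $\eta$ has
a realization.
\item[(b)] Near $p$ we have $\eta=\chi\,\eta_F$, where $\chi$ and $F$ are
holomorphic, $\chi$ has no zeros, and all level sets of $F$ are terminal.
\end{enumerate}}

The functions $F$ are supplied by the following Frobenius theorem.

\head{Theorem 2:} {\em The tensor $\eta$ has a pole along every divisor
over $Z$ iff near every point $\eta=\chi\,\eta_F$, where $\chi$ and $F$
are holomorphic, $\chi$ has no zeros, and all level sets of $F$ are
canonical.}

\vskip 0.4cm
The first condition of Theorem 2 says that the foliation is terminal
along its singular set, in the sense of the minimal model program for
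foliations. For $q=1$ the existence of $F$ can also be obtained from
Malgrange's theorem, and Spicer and Svaldi \cite{SS} obtained first
integrals for terminal foliations with $q=1$ on singular threefolds.
Theorem 2 covers all $n$ and $q$, and its proof does not use Malgrange's
theorem. Lifting multivector fields to blow-ups is studied in \cite{LMPZ},
and resolving Poisson tensors by symplectic ones of the same dimension in
\cite{La}.

Both theorems are proved in Sections 3 and 4. It will be convenient to
allow a factor. A {\em weak realization} is a holomorphic map $\Phi(u,c)$
from a connected open set to $M$, of generic rank $N$, with
\[
\eta\circ\Phi=g\,\partial_u\Phi,\qquad g\ \mbox{holomorphic}.
\]
This notion does not change when $\eta$ is multiplied by a function
without zeros. If the vectors $\partial_{u_\alpha}\Phi$ are tangent to the
leaves and $\det(\partial x/\partial u)\not\equiv0$, the equation holds
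with the meromorphic function
\begin{equation}
g=\frac{\rho\circ\Phi}{\det(\partial x/\partial u)}.
\label{E:g}
\end{equation}

\head{Lemma 1:} {\em (a) There is a realization at every point in the
image of a weak realization.

(b) Some weak realization maps a hypersurface into $Z$ iff there is a
divisor over $Z$ along which $\eta$ has no pole.}

\head{Proof:} (a) Centre the variables at the point in question. Solve
$\partial U/\partial t_1=g(U,t_2,\dots,t_n,c)$ with $U=c_0$ at $t_1=0$, and
put $\phi(t,c_0,c)=\Phi(U,t_2,\dots,t_n,c)$. The substitution is a
submersion, and $\partial_t\phi=g\,\partial_u\Phi=\eta\circ\phi$.

(b) Suppose that $\eta$ has no pole along $E=\{h=0\}$. At a generic point
of $E$ its lift is $h^k\eta'$, where $k\ge0$ and $\eta'$ is a Nambu tensor
without zeros. In canonical coordinates $(u,c)$ for $\eta'$, the map
$\pi$ is a weak realization with $g=h^k$.

Conversely, let $\Phi$ map an irreducible hypersurface $H$ into $Z$. Near
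a generic point of $H$ the image $\Phi(H)$ is a submanifold. If its
codimension is at least two, blow it up; $\Phi$ lifts near a generic
point of $H$. The Jacobian of the blow-up vanishes on the new image of
$H$, so the order along $H$ of the pull-back of a local volume form
decreases. After finitely many steps the image of $H$ is therefore open
in a divisor $E$ over $Z$. The equation $\eta\circ\Phi=g\,\partial_u\Phi$
holds on a dense set for the lifts, and its right side is holomorphic.
Hence $\eta$ has no pole along $E$.~$\Box$

\section{Constants of motion from holomorphic discs}
The plan is to take a small disc through a zero and to slide it along the
leaves. If it can be moved off $Z$ we obtain constants of motion, and if it
cannot, the moving discs sweep out a weak realization. The dimension
counts are modelled on those for rational curves \cite{Ko} and for arcs
and jets \cite{Dr,Mu}. Discs whose boundary lies in the regular part of a
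foliation were used by Loray \cite{Lo} for $q=1$.

Let $\Delta$ be the unit disc, with coordinate $r$. Write the Sobolev
algebra $A=H^1(\partial\Delta)$ as $A_+\oplus A_-$, according to
non-negative and negative powers of $r$. A {\em disc} is an element
$\gamma=(x,y)\in A_+^N$ with $\gamma(\bar\Delta)\subset M$.

Fix a disc $\gamma_0$ whose boundary lies in an open set $V$ on which
$\rho\neq0$ and the foliation is given by a submersion $z:V\to\C^q$. The
matrix $B=(\partial z/\partial y)\circ\gamma_0$ is invertible on
$\partial\Delta$. For $\gamma$ near $\gamma_0$ put
\begin{equation}
B^{-1}(z\circ\gamma)=b+\psi,\qquad b\in A_+^q,\quad\psi\in A_-^q.
\label{E:split}
\end{equation}
Here $b$ and $\psi$ depend holomorphically on $\gamma$, and
$\partial b/\partial y$ is the identity at $\gamma_0$. So $(x,b)$ are
coordinates on a connected neighbourhood $\cal D$ of $\gamma_0$, consisting
of discs with boundary in $V$, and $\psi=\psi(x,b)$. For $\gamma\in\cal D$
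and $r\in\Delta$ let $d(r)$ and $e(r)$ be the orders of vanishing at $r$ of
$\rho\circ\gamma$ and $\eta\circ\gamma$. The sum $d=\sum_r d(r)$ is constant
on $\cal D$.

\head{Lemma 2:} {\em The rank of $\partial\psi/\partial x$ at $\gamma$ is
$d-\sum_r e(r)$. The determinant of any $n$ elements of its kernel vanishes
at $r$ to order at least $d(r)-e(r)$.}

\head{Proof:} The kernel consists of the $x$-components of the variations
$\delta\gamma$ with $\delta(z\circ\gamma)=0$. These are the variations
tangent to the leaves on $\partial\Delta$, that is, those with
$\delta\gamma\wedge(\eta\circ\gamma)=0$ on $\Delta$. By (\ref{E:std}),
$\delta x$ is in the kernel iff $\delta y=(\bar v\circ\gamma)\,\delta x$
has no poles. This is a condition on finite jets at the zeros of
$\rho\circ\gamma$.

Near such a zero $r_0$, decomposability gives
$\eta\circ\gamma=(r-r_0)^{e(r_0)}E_1\wedge\dots\wedge E_n$, with holomorphic
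vectors $E_\alpha(r)$ that are independent at $r_0$. The tangent
variations are the holomorphic combinations of the $E_\alpha$. The
determinant of the $x$-components of the $E_\alpha$ has order
$d(r_0)-e(r_0)$, and this is the number of conditions on $\delta x$ at
$r_0$. By interpolation the conditions at different points are
independent.~$\Box$

\vskip 0.4cm
Let $\cal P$ be the space of $\C^n$-valued polynomials in $r$ of degree at
most $d$. For a linear subspace $W\subset\cal P$, let $l(r)$ be the least
order at $r$ of a determinant of $n$ elements of $W$.

\head{Lemma 3:} {\em If $W$ has codimension $\kappa\le d$ in $\cal P$, then
$\sum_r l(r)\le\kappa$.}

\head{Proof:} The sum over all $r\in\C$ is the dimension, possibly
infinite, of the module $\C[r]^n/\C[r]W$. If it exceeds $\kappa$, this
module has a quotient of dimension $\kappa+1$. The quotient is annihilated
by a polynomial of degree $\kappa+1\le d+1$, so $\cal P$ maps onto it. As
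$W$ maps to zero, this contradicts ${\rm codim}\,W=\kappa$.~$\Box$

\vskip 0.4cm
We also use curve selection with parameters.

\head{Lemma 4:} {\em Let $C$ be an irreducible analytic set in a domain of
finitely many variables $(a,\zeta)$, and let $C'\ne C$ be an analytic
subset of $C$ containing $\{\zeta=0\}$. Then for $a$ in some open set and
small $\sigma\in\C$ there is a holomorphic $\zeta(a,\sigma)$ with
$\zeta(a,0)=0$ and $(a,\zeta(a,\sigma))\in C\setminus C'$ for
$\sigma\ne0$.}

\head{Proof:} Take a resolution of $C$ on which the preimages of $C'$ and
of $\{\zeta=0\}$ are hypersurfaces. On some component $\{\sigma=0\}$ of the
second preimage the map $a$ is generically a submersion. Near a generic
point of this component it is the whole preimage of $C'$, and $(a,\sigma)$
is part of a coordinate system. Keep the other coordinates
fixed.~$\Box$

\head{Proposition 1:} {\em Suppose that no weak realization maps a
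hypersurface into $Z$. Then near every point $\eta=\chi\,\eta_F$, where
$\chi$ has no zeros and $Z$ is nowhere dense in every level set of $F$.}

\head{Proof:} By Lemma 1(b), $Z$ has codimension at least two. We may
assume that the point is $0\in Z$.

{\em Step 1: a family of discs.} First we arrange that
$\rho(0,y)\not\equiv0$. Number the coordinates so that $\rho\not\equiv0$.
In a polydisc around $0$ choose $(x^*,y^*)$ with $\rho\ne0$ and
$y_1^*\ne0$, and replace $x$ by $x-(2\tau-\tau^2)x^*$, where
$\tau=y_1/y_1^*$. This does not change $\rho$ at the chosen point, which is
now joined to $0$ by a path in $\{x=0\}$.

Let $\gamma_a(r)=(0,ra)$ for $a\in\C^q$, and fix a small $a_0$ such that
$\rho\circ\gamma_{a_0}$ has no zeros on $\partial\Delta$. Near the boundary
of this disc, flow along the $\bar D^\alpha$ to $x=0$ and let $z$ be the
resulting value of $y$. We use (\ref{E:split}) with $\gamma_{a_0}$ as the
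fixed disc. Since $z(0,y)=y$ we have $B=1$, and $\gamma_a$ has $x=0$,
$b=ra$, $\psi=0$.

Identify a point $(a,P)\in\C^q\times\cal P$ near $(a_0,0)$ with the disc
$x=P$, $b=ra$. Let $Y$ be the set where $\psi=0$, that is, where
\begin{equation}
z\circ\gamma(r)=ra
\label{E:bdry}
\end{equation}
on $\partial\Delta$, and hence for $|r|$ close to $1$. The set $Y$ is
analytic and contains $\{P=0\}$. For fixed $a$ it is locally the zero set
of finitely many Fourier coefficients of $\psi$, and these form a map of
rank at most $d$ by Lemma 2. So the fibres of $Y$ over $a$ have codimension
at most $d$ in $\cal P$ at all their points. The discs in $Y$ that meet $Z$
form an analytic subset $Y'$, by the proper mapping theorem, because their
boundaries avoid $Z$. Let $C$ be an irreducible component of $Y$ containing
$\{P=0\}$.

{\em Step 2: $C$ is not contained in $Y'$.} Suppose that it is. Near a
generic point of $C$ the following hold: $Y=C$ is smooth, $a$ is a
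submersion, and the zeros of $\rho\circ\gamma$ are holomorphic functions of
$\gamma\in C$ with constant multiplicities. Moreover, each of them is a
zero of $\eta\circ\gamma$ either for all these $\gamma$ or for none.

Let $W\subset\cal P$ be the tangent space of the fibre at such a point.
Lemma 3 gives $\sum l(r)\le\sum d(r)$, and Lemma 2 gives $l(r)\ge d(r)$
whenever $e(r)=0$. Since the disc meets $Z$, there is an $r_0\in\Delta$ with
\[
e(r_0)>0,\qquad l(r_0)\le d(r_0).
\]
Choose coordinates $(u,c)$ on $C$, with $u\in\C^n$ and with $a$ among the
$c$'s, such that at our point $\det(\partial P/\partial u)$ has order
$l(r_0)$ at $r_0$. Put $\Phi(u,c,r)=\gamma(r)$ and regard $r$ as one more
parameter.

By (\ref{E:bdry}) the vectors $\partial_{u_\alpha}\Phi$ are tangent to the
leaves. They span the leaves generically, and $z\circ\Phi=ra$ has rank $q$,
so $\Phi$ has generic rank $N$. The hypersurface $r=r_0(\gamma)$ is mapped
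into $Z$. Along it the numerator of (\ref{E:g}) has order $d(r_0)$ and the
denominator has order at most $l(r_0)$. Thus $\Phi$ is a weak realization
near a generic point of this hypersurface, contrary to the hypothesis.

Lemma 4 now gives a value of $a$ and a holomorphic curve of discs
$\gamma^\sigma\in\cal D$, all satisfying (\ref{E:bdry}), such that
$\gamma^0=\gamma_a$ and $\gamma^\sigma$ avoids $Z$ for $\sigma\ne0$. Fix
$\gamma'=\gamma^\sigma$ with $\sigma\neq0$.

{\em Step 3: the nearby discs can be moved too.} By Lemma 2 the rank of
$\partial\psi/\partial x$ takes its largest possible value $d$ at $\gamma'$.
Choose a continuous linear map $\lambda:A_-^q\to\C^d$ such that
$G=(b,\lambda\psi)$ is a submersion at $\gamma'$. Because the rank cannot
exceed $d$, we have $\ker dG\subset\ker d\psi$ near $\gamma'$, so there
$\psi$ is a function of $G$. Let $S$ be a local holomorphic right inverse
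of $G$ through $\gamma'$, and put $R=S\circ G$. Then
\begin{equation}
z\circ R(\gamma)=z\circ\gamma\quad\mbox{on }\partial\Delta
\label{E:R}
\end{equation}
for $\gamma$ near $\gamma'$. But $R$ is defined on an open set containing
the whole fibre of $G$ through $\gamma'$, and this fibre contains the
curve $\gamma^\sigma$. By analytic continuation (\ref{E:R}) also holds near
$\gamma_a$.

{\em Step 4: the functions $F$.} Let $\xi$ run over a small ball in a
hyperplane transverse to the line $\gamma_a$. The formula
\[
\Theta\big(\gamma_a(r)+\xi\big)=R(\gamma_a+\xi)(r)
\]
defines a holomorphic map $\Theta$ from a connected neighbourhood of
$\gamma_a(\Delta)$ to $M$, with $\Theta\circ\gamma_a=\gamma'$. By
(\ref{E:R}), $z\circ\Theta=z$ for $|r|$ close to $1$. On $V$ we have
$\theta=j\,dz_1\wedge\dots\wedge dz_q$, where $j$ has no zeros. Hence
\[
\Theta^*\theta=k\,\theta,\qquad\mbox{with }k=(j\circ\Theta)/j
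\mbox{ for $|r|$ close to $1$}.
\]
The proportionality continues analytically to the whole neighbourhood.
The factor $k$ is holomorphic outside $Z$, and therefore everywhere. The
boundaries of $\gamma_a$ and $\gamma'$ are homotopic in $V$, so
$k\circ\gamma_a$ has winding number zero, and $k(0)\ne0$.

The point $\Theta(0)=\gamma'(0)$ is not in $Z$. Near it $\theta$ is a
non-vanishing multiple of $dh_1\wedge\dots\wedge dh_q$ for some submersion
$h$. With $F=h\circ\Theta$ it follows that near $0$ the form $\theta$ is a
non-vanishing multiple of $dF_1\wedge\dots\wedge dF_q$. This means
$\eta=\chi\,\eta_F$.

Finally, apply Steps 1 and 2 inside the domain of $F$ at any zero $p$.
The variation $\partial_\sigma\gamma^\sigma$ is tangent to the leaves, so
$F\circ\gamma^\sigma$ does not depend on $\sigma$. The points
$\gamma^\sigma(0)\notin Z$ thus approach $p$ within its level
set.~$\Box$

\section{Realizations of Jacobian brackets}
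In the next two propositions $\eta=\eta_F$, so that
$\rho=\det(\partial F/\partial y)$ and $Z$ is the critical set of $F$. We
assume that $Z$ is nowhere dense in $X=F^{-1}(0)$.

\head{Proposition 2:} {\em (a) If $X$ is not canonical, some weak
realization maps a hypersurface into $X\cap Z$.

(b) If $X$ is canonical but not terminal, the image of some weak
realization meets $X\cap Z$.}

\head{Proof:} Choose a component of $\mu^{-1}(Z)$ along which $\mu^*\omega$
has order $-k$, with $k\ge1$ in case (a) and $k=0$ in case (b). Number the
coordinates of $M$ so that $\rho\circ\mu\not\equiv0$ near this component.
At a generic point of it take coordinates $(r,w)\in\C\times\C^{n-1}$ with
\[
\mu^*\omega\sim r^{-k}\,dr\wedge dw,\qquad \rho\circ\mu\sim r^d,
\]
where $\sim$ means equality up to a non-vanishing holomorphic factor.

(a) Substitute $r=s\,e^{u_1}$, $w=(u_2,\dots,u_n)$ into $\mu$. This gives a
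map $(x(u,s),y(u,s))$ into $X$ with $\rho\sim s^d$ and
$\det(\partial x/\partial u)\sim s^{d-k+1}$. Let $Q$ be the adjugate matrix
of $\partial F/\partial y$ along this map. For $\xi\in\C^q$, Taylor's
formula gives
\[
F(x,y+s^{d+1}Q\xi)=s^{2d+1}\big(s^{-d}\rho\,\xi+O(s)\big).
\]
By the implicit function theorem there is a holomorphic $\xi(u,s,c)$,
$c\in\C^q$, for which the right side equals $s^{2d+1}c$. Put
$\Phi=(x,y+s^{d+1}Q\xi)$. Then $F\circ\Phi$ is independent of $u$, the map
$\Phi$ has generic rank $N$, and $\rho\circ\Phi\sim s^d$. So (\ref{E:g})
gives $g\sim s^{k-1}$, which is holomorphic. The hypersurface $s=0$ is
mapped into $X\cap Z$.

(b) We shall deform the chart $\mu(r,w)$ into the neighbouring level sets.
After rescaling $r$ the maps $\gamma_w=\mu(\cdot,w)$ are discs. Use
(\ref{E:split}) around $\gamma_0$, with $z=F$ and $V=\{\rho\ne0\}$. To a
small $(w,c,s,P)\in\C^{n-1}\times\C^q\times\C\times\cal P$ assign the disc
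$\gamma$ for which $x=x(\gamma_w)+P$ and $b$ is the $A_+$-part of
$sB^{-1}c$. Let $Y$ be the set where $F\circ\gamma=sc$. It contains
$\{s=0,\ P=0\}$, where $\gamma=\gamma_w$.

By construction $F\circ\gamma-sc$ lies in $A_+^q\cap BA_-^q$. This space
meets $BA_+^q$ only in $0$. Since $B$ is holomorphic in $\Delta$ and
$\det B$ has $d$ zeros, $BA_+^q$ has codimension $d$ in $A_+^q$. Hence $Y$
is given by at most $d$ equations, and all its components have codimension
at most $d$.

We claim that $Y\cap\{s=0\}$ has codimension at least $d+1$. If not, then
for some $(w,c)$ the solutions $P$ with $s=0$ form a set with a smooth
point at which the tangent space $W$ has codimension less than $d$ in
$\cal P$. By Lemma 3, $l(r_0)<d(r_0)$ for some $r_0\in\Delta$. We thus
obtain a family $\Psi(u,r)$ of discs in $X$, with $u\in\C^n$, for which
$\det(\partial P/\partial u)/(\rho\circ\Psi)$ is unbounded near $(0,r_0)$.
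This quotient is the coefficient of $du_1\wedge\dots\wedge du_n$ in
$\Psi^*\omega$. But $\Psi$ lifts to $\tilde X$ outside a set of codimension
two and $X$ is canonical, so $\Psi^*\omega$ is holomorphic. This proves the
claim.

Consequently no component of $Y$ lies in $\{s=0\}$. Apply Lemma 4 with
$a=(w,c)$ and $\zeta=(s,P)$. The resulting function $s$ vanishes only at
$\sigma=0$, so after a change of $\sigma$ it is a power $\sigma^i$. The
discs define a holomorphic map $\Phi(r,w,c,\sigma)$ with
\[
F\circ\Phi=\sigma^ic,\qquad \Phi(r,w,c,0)=\mu(r,w).
\]
With $u=(r,w)$ we get $\partial_u\Phi=J\,\eta\circ\Phi$, where $J$ is
holomorphic outside $\Phi^{-1}(Z)$.

Consider a point with $r=\sigma=0$. The $r$-axis through it meets
$\Phi^{-1}(Z)$ only at that point. A hypersurface in $\Phi^{-1}(Z)$ through
the point would therefore project onto an open set of values
$(w,c,\sigma)$. Then $F$ would have an open set of critical values,
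contrary to Sard's theorem. So $\Phi^{-1}(Z)$ has codimension at least two
there, and $J$ is holomorphic. At $\sigma=0$ it is the coefficient of
$\mu^*\omega$, which does not vanish. Thus $\Phi$ has generic rank $N$ and
is a weak realization with $g=1/J$.~$\Box$

\head{Proposition 3:} {\em Let $\phi$ be a realization at $p\in X\cap Z$.

(a) If $X$ is canonical, then $\phi(t,0)\notin Z$ for generic $t$.

(b) $X$ is not terminal.}

\head{Proof:} The vectors $\partial_{t_\alpha}\phi$ are tangent to the
leaves, so $F\circ\phi=f(c)$. The map $f$ has generic rank $q$.

(a) Restrict $c$ to a line through $0$, with coordinate $s$, on which
$\eta\circ\phi\not\equiv0$. The set ${\cal X}=\{F=f(s)\}\subset M\times\C$
is a complete intersection near $(p,0)$, with $X=\{s=0\}$. Since $X$ is
normal, the part $\cal Z$ of $\cal X$ lying over $Z$ has codimension at
least two, and so $\cal X$ is normal. Take a projective resolution $\nu$ of
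$\cal X$, bijective outside $\cal Z$, such that $\nu^{-1}({\cal Z})$ is a
hypersurface which has simple normal crossings together with the strict
transform $\tilde X$ of $X$. Let $K$ be the canonical sheaf of the
resolution.

We first show that $\Omega=(ds/s)\wedge\omega$ pulls back to a section of
$K(\tilde X)$; this is the argument of Stevens \cite{St}. By the
Grauert--Riemenschneider theorem $R^1\nu_*K=0$ (see \cite{Ta} for analytic
spaces). Hence the holomorphic form $\nu^*\omega$ on $\tilde X$ is the
residue of a section of $K(\tilde X)$. That section equals $k\,\Omega$,
where $k$ is holomorphic outside $\cal Z$ and therefore on $\cal X$. As
$k=1$ on $X$, we may divide by it.

Now suppose that $\phi(t,0)\in Z$ for all $t$. Near a generic point of
$\{s=0\}$ the map $(\phi,s)$ lifts to the resolution, and it sends
$\{s=0\}$ into a component $\{h'=0\}$ of $\nu^{-1}({\cal Z})$. Off
$\tilde X$ the form $\nu^*\Omega$ is holomorphic. At a point of
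$\tilde X=\{h=0\}$ it is the product of $(dh/h)\wedge dh'$ and a holomorphic
form. The pull-backs satisfy $h\sim s^i$ and $h'\sim s^{i'}$ with
$i'\ge1$, so $(dh/h)\wedge dh'$ pulls back to a holomorphic form. In both
cases the pull-back of $\Omega$ is holomorphic. This is impossible, since
it equals $(ds/s)\wedge dt_1\wedge\dots\wedge dt_n$.

(b) Outside $T=\phi^{-1}(Z)$ the sequence
\[
0\longrightarrow{\cal O}^n\xrightarrow{\ \partial\phi/\partial t\ }{\cal O}^N
\xrightarrow{\ dF\circ\phi\ }{\cal O}^q\longrightarrow0
\]
is exact. Suppose that $T$ has codimension at least three at $0$. On a small
polydisc with $T$ removed, $H^1({\cal O})=0$ \cite{Sch} and holomorphic
functions extend across $T$. Then $dF\circ\phi$ has a holomorphic right
inverse, contrary to $p\in Z$. So $T$ has a component of codimension at
most two through $0$.

On this component $f(c)$ is a critical value of $F$. By Sard's theorem its
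projection to the $c$-space has rank less than $m$, so all fibres of the
projection have dimension at least $n-1$. Thus $\phi_0=\phi(\cdot,0)$ maps
a hypersurface of $\C^n$ into $Z$. If $X$ were terminal, then by (a) the
image of $\phi_0$ would not lie in $Z$, and $\phi_0$ would lift to
$\tilde X$ at a generic point of the hypersurface. There $\phi_0^*\omega$
would vanish. But $\phi_0^*\omega=dt_1\wedge\dots\wedge dt_n$.~$\Box$

\head{Proof of Theorem 1:} By Lemma 1(a), $\eta_F$ and $\chi\,\eta_F$ have
realizations at the same points. Proposition 3(b) then shows that (b)
excludes (a). If (a) fails, shrink $M$ around $p$ so that there is no
realization at any zero. By Lemma 1(a) no weak realization meets $Z$.
Proposition 1 gives $\eta=\chi\,\eta_F$, and Proposition 2 shows that all
level sets are terminal.~$\Box$

\head{Proof of Theorem 2:} If $\eta$ has a pole along every divisor over
$Z$, then Lemma 1(b) and Propositions 1 and 2(a) give the stated form.
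Conversely, assume that form, and let $E$ be a divisor over $Z$ along which
$\eta$ has no pole. As in Lemma 1(b), near a generic point of $E$ the map
$\pi(u,c)$ is a weak realization of $\eta_F$. Here $F\circ\pi$ depends only
on $c$ and takes critical values on $E$. By Sard's theorem $E$ is a union of
slices $c=$ const. The realization constructed in Lemma 1(a) then has
$\phi(t,0)\in Z$ for all $t$, contrary to Proposition 3(a).~$\Box$

\section{Realizations at a given zero}
At an isolated zero $p$, Theorem 1 decides whether there is a realization
at $p$ itself. The same is true for a Jacobian bracket whose level set
meets $Z$ only at $p$. In that case Propositions 2 and 3 show that {\em a
realization at $p$ exists iff the level set is not terminal}.

\subsection{Example}
Let $\eta$ be any Nambu tensor vanishing to order at least $n$ at $p$. Blow
up $p$, and let $s=0$ be the exceptional divisor. Each $s\,\partial_i$
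lifts holomorphically, so $\eta$ has no pole along this divisor. By Lemma 1
there is a realization at $p$. Thus only zeros of low order can be
obstructed.

\subsection{Example}
Let $F_1,\dots,F_q$ be homogeneous of degrees $d_i\ge2$, and suppose that
$F^{-1}(0)$ meets $Z$ only at the origin. One blow-up resolves this cone,
and $\omega$ has order $N-1-\sum d_i$ along the exceptional divisor. There
is therefore a realization at the origin iff $\sum d_i\ge N-1$. For
$N=n+1$ the condition is $\deg F\ge n$.

The tensor $\eta_{ijk}=\epsilon_{ijkl}x_l$, which is brought to canonical
form away from the origin in \cite{H}, has $n=3$ and a quadratic $F$. It
has no realization at the origin, however many variables are added. A
nonsingular cubic $F$ in four variables does give a realization. So does
the quadric $F=x_1y-x_2^2$ with $n=2$, for which one can take
\[
x_1=t_1,\qquad x_2=t_1t_2+c,\qquad y=t_1t_2^2+2ct_2.
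\]
Indeed $F=-c^2$ and $\det(\partial x/\partial t)=x_1=\rho$. This is a chart
of the classical simultaneous resolution of a double point \cite{Br}, and
Proposition 2(b) is a local substitute for that construction in higher
dimensions.

\subsection{Example}
Terminal surfaces are smooth. For $n=2$ the zeros with a realization are
therefore always dense in $Z$.

For Nambu's original order $n=3$ we can use Reid's theorem \cite{Re}. The
terminal Gorenstein singularities of dimension three are the isolated
hypersurface singularities of the form
\[
G_0(x_1,x_2,x_3)+x_4\,G_1(x_1,\dots,x_4)=0,
\]
where $G_0=0$ is a surface singularity of type $A$, $D$ or $E$. In case (b)
of Theorem 1 the rank of $dF$ at $p$ is thus $N-4$, and all but one of the
$F_i$ may be taken as coordinates $x_5,\dots,x_N$. The bracket becomes
\[
\{f_1,f_2,f_3\}=\chi\,
\frac{\partial(f_1,f_2,f_3,G)}{\partial(x_1,x_2,x_3,x_4)},
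\]
where $G$ is a deformation, with parameters $x_5,\dots,x_N$, of one of
Reid's equations. Every other zero of a ternary Nambu tensor, in any
dimension, lies in the closure of the set of zeros at which (\ref{E:real})
holds.

\section{Discussion}
Where a Nambu tensor does not vanish, it can be described equally well by
$n$ commuting vector fields or by $N-n$ constants of motion. We have shown
that the two descriptions cannot both break down throughout the zero set.
If the commuting vector fields cannot be recovered at any zero near $p$,
then the constants of motion exist at $p$, and their level sets are
terminal. This separation resembles the two types of linear tensors in
\cite{DZ}, but it applies to zeros of any order and any dimension.

Two questions are left open. At a non-isolated zero, case (a) gives
realizations at zeros arbitrarily close to $p$, and we have no general
criterion for $p$ itself. Secondly, the disc method is complex analytic. A
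real analytic realization can be complexified, so the obstruction in case
(b) holds for real analytic tensors too. The existence of real
realizations, and the smooth case, require further work.

\end{document}
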